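# Compound Poisson statistics for finite-rank Anderson models from the law of inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hislop and Krishna proved that, for lattice Anderson models with rank-$m$ single-site perturbations, the limiting local eigenvalue counts in the localized regime are compound Poisson, with Lévy measure supported on $\{1,\dots,m\}$. We give a short, self-contained proof that works only with the number of negative eigenvalues of finite matrices. An exact inertia identity replaces the usual resolvent comparison between a large cube and its subcubes. The same identity determines the intensity. Localization is needed only at one real energy and only with polynomial bounds.

## 1. The theorem

### The model

On $\ell^2(\mathbb Z^d;\mathbb C^r)$ let
$$H=\Delta+\sum_\alpha\omega_\alpha P_\alpha .$$
Here $\Delta$ is the discrete Laplacian, the $\omega_\alpha$ are i.i.d. with bounded density $\rho$ of compact support, and the $P_\alpha$ are orthogonal projections of rank $m$ with $\sum_\alpha P_\alpha=1$.

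Each $P_\alpha$ is supported in a set of diameter at most some fixed integer $D\ge1$, and the family is invariant under translations by $k\mathbb Z^d$ for some $k\ge1$. These two conventions are tacit in [HK], where they make separated cubes independent and define the density of states. They cover the polymer and matrix-valued models of that paper.

Distances are in the maximum norm. Put $\Lambda_L(x)=\{y:|y-x|\le L\}$ and $\Lambda_L=\Lambda_L(0)$. For a finite set $X$, write $A_X$ for the compression of an operator $A$ to $\ell^2(X)=\ell^2(X;\mathbb C^r)$. Let $N_X(J)$ be the number of eigenvalues of $H_X$ in $J$, with multiplicity. The local eigenvalue process at energy $E$ is
$$\xi_L(I)=N_{\Lambda_L}\bigl(E+I/|\Lambda_L|\bigr).$$
As usual, the density of states measure is given on intervals by $\nu(J)=\lim_L \mathbb E N_{\Lambda_L}(J)/|\Lambda_L|$. The density of states $n(E)$ is the derivative of its distribution function.

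### Localization

Call a site $x$ **$R$-good** if every $v$ with $(H-E)v=0$ on $\Lambda_R(x)$ satisfies
$$|v(x)|\le R^{-d}\,\|1_{\Lambda_{R+1}(x)}v\|. \tag{1}$$
Let $q_R=\sup_x\mathbb P(x\text{ is not }R\text{-good})$. We assume only the following.

> **(Loc)** There are integers $R=R(L)\to\infty$ with $R=o(L)$ and $q_R=o(L^{-d})$.

This holds at every energy in the region of complete localization $\Sigma_{\rm CL}$. The Appendix checks this directly from the definition of $\Sigma_{\rm CL}$.

**Theorem.** *Assume (Loc). Let $\xi$ be any limit point in distribution of the point processes $\xi_L$. For every bounded interval $I$ there are weights $p_1(I),\dots,p_m(I)\ge0$ such that*
$$\mathbb E\,e^{is\xi(I)}=\exp\sum_{j=1}^m\bigl(e^{isj}-1\bigr)p_j(I),\qquad s\in\mathbb R. \tag{2}$$
*If $n(E)$ exists, then*
$$\sum_{j=1}^m j\,p_j(I)=n(E)\,|I|. \tag{3}$$
*In particular, $p_j(I)\le n(E)|I|/j$, and some weight is positive whenever $n(E)|I|>0$.*

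For $E\in\Sigma_{\rm CL}$ this is the main theorem of Hislop and Krishna [HK, Theorem 4.1], together with the properties of the weights in their Lemma 4.1. Their separate continuum result, Theorem 5.1, has no rank bound and is not treated here.

**The weights.** We obtain $p_j(I)$ as the limiting expected number of small subcubes having exactly $j$ rescaled eigenvalues in $I$. The computation in [HK, Proposition 4.3] produces the same quantity. The formula $p_j(I)=\lim\mathbb P(\xi_L(I)=j)$ printed in the arXiv version of [HK] has to be corrected in this way. Read literally, it and (2) would give
$$\sum_jp_j\le\mathbb P(\xi(I)\ge1)=1-e^{-\sum_jp_j},$$
which forces every weight to vanish.

## 2. Earlier proofs and what is new

Poisson statistics were proved by Molchanov [Mo] for a one-dimensional model and by Minami [Mi] for the lattice model with $m=1$. Combes, Germinet and Klein [CGK1] gave a short proof of Minami's two-eigenvalue estimate by spectral averaging and resampling. Hislop and Krishna extended that argument to rank $m$. A detailed account is in Herschenfeld and Hislop [HH, §2], who also show, under further assumptions, that the polymer model has Poisson statistics near the band edges.

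The simplest proof of the theorem that I know combines this rank-$m$ estimate with Minami's comparison between a cube and its subcubes. That comparison and the identification of the intensity carry most of the analysis, and [HK] refers to [Mi] for both. Minami's scheme is still the one followed in recent work such as [FZ]. An alternative comparison, due to Germinet and Klopp [GKlo], matches eigenvalues through their localization centres.

The present proof makes three replacements.

| Step | Proof in [HK] and [Mi] | Proof here |
|---|---|---|
| Wegner and Minami bounds | Spectral averaging for spectral projections | Counting the steps of a monotone integer-valued function |
| Decoupling of subcubes | Laplace functionals, approximation by Poisson kernels, resolvent expansion and fractional moments at complex energies | One inertia identity and the same step count |
| Intensity | A further comparison with the infinite-volume resolvent | The same decoupling bound, with the outer cube sent to infinity |

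The new part is the decoupling argument in Section 4, which I have not seen elsewhere. It compares the integer eigenvalue counts directly, in $L^1$ and uniformly in the outer volume.

The remaining ideas are known. The division into subcubes comes from [Mo, Mi] and the resampling from [CGK1]. Trading an energy shift for shifts of the random variables goes back to Wegner [W]; see also Stollmann [S]. The splitting in Lemma 2 is the one behind Haynsworth's inertia formula [Ha].

## 3. Counting steps

For a Hermitian matrix $M$, let $\operatorname{ind}M$ be its number of negative eigenvalues. The min–max principle gives
$$M\le M'\ \Longrightarrow\ \operatorname{ind}M\ge\operatorname{ind}M',\qquad |\operatorname{ind}M-\operatorname{ind}M'|\le\operatorname{rank}(M-M'). \tag{4}$$

Constants $C$ depend only on the model. Write $\alpha\sim X$ if $P_\alpha1_X\ne0$. At most $C|X|$ indices satisfy this. The projection $\sum_{\alpha\sim X}P_\alpha$ acts as the identity on $\ell^2(X)$, so it dominates $1_X$.

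**Lemma 1.** *Let $X$ be finite.*

*(a) If $\lambda\in\mathbb R$ and $W=\sum w_\alpha P_\alpha$ is a finite sum with deterministic real coefficients, then*
$$\mathbb E\,\bigl|\operatorname{ind}(H_X-\lambda+W_X)-\operatorname{ind}(H_X-\lambda)\bigr|\le m\|\rho\|_\infty\sum|w_\alpha| .$$

*(b) If $J$ is a bounded interval and $N=N_X(J)$, then*
$$\mathbb EN\le C|X||J|,\qquad \mathbb E\bigl[N\,1_{N>m}\bigr]\le (C|X||J|)^2 .$$

*Proof.* (a) Add the terms $w_\alpha P_\alpha$ one at a time, and let $Y_\alpha$ be the absolute change of the index at step $\alpha$. With all variables except $\omega_\alpha$ frozen,
$$Y_\alpha=|F(\omega_\alpha+w_\alpha)-F(\omega_\alpha)|,\qquad F(y)=\operatorname{ind}\bigl(M+y(P_\alpha)_X\bigr),$$
where $M$ does not depend on $\omega_\alpha$. By (4), $F$ is nonincreasing and has at most $m$ unit steps, counted with multiplicity. A given step contributes to $Y_\alpha$ only when $\omega_\alpha$ lies in an interval of length $|w_\alpha|$. Hence
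$$\mathbb E_{\omega_\alpha}Y_\alpha\le m\|\rho\|_\infty|w_\alpha|. \tag{5}$$
Summing over $\alpha$ proves (a).

(b) For $J=[a,b)$, take $\lambda=b$ and $w_\alpha=b-a$ for all $\alpha\sim X$. Then $W_X=b-a$, and
$$N=\operatorname{ind}(H_X-b)-\operatorname{ind}(H_X-a)=\sum_{\alpha\sim X}Y_\alpha .$$
This gives the first bound. In particular, a fixed energy is almost surely not an eigenvalue, so endpoints of intervals do not matter.

Let $N^\alpha$ be the count obtained when $\omega_\alpha$ is replaced by an independent copy. By (4), this replacement moves the two indices above in the same direction, each by at most $m$. So $|N-N^\alpha|\le m$, and therefore $1_{N>m}\le N^\alpha$. Since $N^\alpha$ has the law of $N$ and does not depend on $\omega_\alpha$, (5) gives
$$\mathbb E[N1_{N>m}]\le\sum_{\alpha\sim X}\mathbb E[Y_\alpha N^\alpha]\le C|X||J|\,\mathbb EN .\qquad\blacksquare$$

## 4. Decoupling by inertia

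Counting eigenvalues between $E$ and $E+t$ means subtracting $t$ from $H_\Lambda-E$ and recording the change of index. Suppose that we subtract $t(1-\Pi)$ instead, where $\Pi$ projects onto the solutions of the eigenvalue equation in a subset $U$. Then the change of index is exactly the same for $\Lambda$ and for $U$.

**Lemma 2.** *Let $U\subset\Lambda$ be finite, and let $M$ be Hermitian on $\ell^2(\Lambda)$ with $M_U$ invertible. Let $\Pi$ be the orthogonal projection onto*
$$\mathcal S=\{v\in\ell^2(\Lambda): Mv=0\text{ on }U\}.$$
*Then, for all real $t$,*
$$\operatorname{ind}(M-t+t\Pi)-\operatorname{ind}M=\operatorname{ind}(M_U-t+t\Pi_U)-\operatorname{ind}M_U. \tag{6}$$

*Proof.* Every $f\in\ell^2(\Lambda)$ is uniquely $u+v$ with $u\in\ell^2(U)$ and $v\in\mathcal S$, namely with $u=M_U^{-1}1_UMf$. Put $M(t)=M-t+t\Pi$. Since $M(t)v=Mv$ vanishes on $U$,
$$\langle u+v,M(t)(u+v)\rangle=\langle u,M(t)u\rangle+\langle v,Mv\rangle .$$
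By Sylvester's law of inertia, $\operatorname{ind}M(t)-\operatorname{ind}M(t)_U$ is the negative index of the form $\langle v,Mv\rangle$ on $\mathcal S$. This does not depend on $t$. $\blacksquare$

Localization confines the solutions in $\mathcal S$ to a neighbourhood of $\Lambda\setminus U$. As a result, deleting the terms containing $\Pi$ from (6) costs little.

**Lemma 3.** *Let $U\subset\Lambda$ be finite, let $R\ge1$, and put $T=\{x\in\Lambda:\Lambda_R(x)\not\subset U\}$. For every interval $J\subset[E-\varepsilon,E+\varepsilon]$,*
$$\mathbb E\,|N_\Lambda(J)-N_U(J)|\le C\bigl(\varepsilon|T|+\varepsilon R^{-d}|\Lambda|+q_R|\Lambda|\bigr). \tag{7}$$

*Proof.* Apply Lemma 2 to $M=H_\Lambda-E$. The matrix $M_U$ is almost surely invertible by Lemma 1(b). Let $Z$ be the set of sites of $\Lambda$ that are not $R$-good, and let $A=\Lambda\setminus(T\cup Z)$.

Any $v\in\mathcal S$, extended by zero, satisfies (1) at every $x\in A$. Squaring and summing over $x\in A$ gives
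$$\|1_Av\|^2\le\delta\|v\|^2,\qquad \delta=R^{-2d}(2R+3)^d\le CR^{-d}.$$
Thus $\|\Pi1_A\|^2=\|1_A\Pi\|^2\le\delta$. For every $f\in\ell^2(\Lambda)$ it follows that
$$\langle f,\Pi f\rangle=\|\Pi f\|^2\le2\|1_{T\cup Z}f\|^2+2\delta\|f\|^2 .$$
Consequently
$$0\le\Pi\le W_\Lambda+2\cdot1_Z,\qquad\text{where}\quad W=2\sum_{\alpha\sim T}P_\alpha+2\delta\sum_{\alpha\sim\Lambda}P_\alpha .$$
Although $\Pi$ and $Z$ are random, $W$ is deterministic.

Let $X$ be $\Lambda$ or $U$, and let $|t|\le\varepsilon$. For either sign of $t$, the matrix $t\Pi_X$ lies between $0$ and $tW_X+2t1_{Z\cap X}$. So (4) gives
$$\bigl|\operatorname{ind}(M_X-t+t\Pi_X)-\operatorname{ind}(M_X-t)\bigr|\le\bigl|\operatorname{ind}(M_X-t+tW_X)-\operatorname{ind}(M_X-t)\bigr|+r|Z| .$$
By Lemma 1(a) and $\mathbb E|Z|\le q_R|\Lambda|$, the expectation of this quantity is bounded by the right side of (7).

Now put $\Phi_X(t)=\operatorname{ind}(M_X-t)-\operatorname{ind}M_X$. By (6), $\mathbb E|\Phi_\Lambda(t)-\Phi_U(t)|$ obeys the same bound, with $C$ doubled. Since $N_X([E+a,E+b))=\Phi_X(b)-\Phi_X(a)$, this proves (7). $\blacksquare$

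## 5. Proof of the theorem

Fix $I$; constants may now depend on it. For large $L$ put
$$J=E+I/|\Lambda_L|,\qquad R=R(L),\qquad \ell=k\lceil\sqrt{RL}\,\rceil,$$
so that $R/\ell\to0$ and $\ell/L\to0$.

**Independent cubes.** Let $B=\{1,\dots,\ell-D\}^d$ and $\eta=N_B(J)$. The translates of $B$ by $\ell\mathbb Z^d$ are more than $D$ apart, so no $P_\alpha$ and no lattice bond touches two of them.

For $L'\ge L$, let $U$ be the union of the $K(L')$ translates contained in $\Lambda_{L'}$. Then $N_U(J)$ is a sum of independent copies $\eta_1,\dots,\eta_{K(L')}$ of $\eta$.

Apply Lemma 3 with $\Lambda=\Lambda_{L'}$. Each site of $T$ is within $R+D$ of a hyperplane on which some coordinate lies in $\ell\mathbb Z$, or within $\ell$ of the boundary of $\Lambda_{L'}$. Hence $|T|\le C(R/\ell+\ell/L)|\Lambda_{L'}|$, and
$$\frac{|\Lambda_L|}{|\Lambda_{L'}|}\;\mathbb E\Bigl|N_{\Lambda_{L'}}(J)-\sum_{h=1}^{K(L')}\eta_h\Bigr|\le C\Bigl(\frac R\ell+\frac\ell L+R^{-d}+q_RL^d\Bigr). \tag{8}$$
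The right side does not depend on $L'$, and by (Loc) it tends to $0$ as $L\to\infty$.

**The case $L'=L$ gives (2).** Put $K=K(L)$. Then $K\ell^d/|\Lambda_L|\to1$ and $K\to\infty$. Lemma 1(b) gives
$$\mathbb E\eta=O(K^{-1}),\qquad\mathbb E[\eta1_{\eta>m}]=O(K^{-2}). \tag{9}$$
So the numbers $p_{j,L}=K\,\mathbb P(\eta=j)$, $1\le j\le m$, are bounded. For fixed $s$, (8) and (9) yield
$$
\begin{aligned}
\mathbb Ee^{is\xi_L(I)}&=\Bigl(1+\frac1K\sum_{j=1}^m(e^{isj}-1)p_{j,L}+O(K^{-2})\Bigr)^K+o(1)\\
&=\exp\Bigl(\sum_{j=1}^m(e^{isj}-1)p_{j,L}\Bigr)+o(1).
\end{aligned} \tag{10}
$$

By Lemma 1(b), $\mathbb E\xi_L(O)\le C|O|$ for every bounded open interval $O$. Thus the processes $\xi_L$ are tight. By Fatou's lemma, every limit point $\xi$ satisfies the same bound, so it almost surely has no point at either endpoint of $I$. Therefore $\xi_L(I)\to\xi(I)$ in law along the sequence defining $\xi$.

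By (10), every accumulation point of $(p_{1,L},\dots,p_{m,L})$ along this sequence satisfies (2). Since (2) determines its weights, $p_{j,L}\to p_j(I)$ along the whole sequence.

**The limit $L'\to\infty$ gives (3).** With $L$ fixed, $K(L')/|\Lambda_{L'}|\to\ell^{-d}$. So (8) implies
$$|\Lambda_L|\,\bigl|\nu(J)-\ell^{-d}\,\mathbb E\eta\bigr|\longrightarrow0\qquad(L\to\infty).$$
Together with (9), this gives
$$\sum_{j=1}^mj\,p_{j,L}=K\,\mathbb E\eta+o(1)=|\Lambda_L|\,\nu\bigl(E+I/|\Lambda_L|\bigr)+o(1)\longrightarrow n(E)|I| .\qquad\blacksquare$$

### Remarks

1. **Boundary conditions.** The proof allows any deterministic self-adjoint boundary condition that changes only matrix elements between boundary sites of the outer cube. Use only those translates of $B$ that avoid these sites.

2. **Borel sets.** The proof applies when $I$ is a finite union of bounded intervals: (8) follows by addition, and (9) by passing to the convex hull. The measure $\mathbb E\xi$ is at most $C$ times Lebesgue measure, so approximation extends (2) and (3) to all bounded Borel sets.

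## Appendix. Complete localization implies (Loc)

Let $Q$ be a cube with $x\in Q\subset\Lambda_R(x)$ and inner boundary $\partial Q$, and suppose that $H_Q-E$ is invertible. If $(H-E)v=0$ on $Q$, then $1_Qv=-(H_Q-E)^{-1}1_Q\Delta1_{Q^c}v$. Hence $x$ is $R$-good whenever
$$\|\Delta\|\,\bigl\|1_{\{x\}}(H_Q-E)^{-1}1_{\partial Q}\bigr\|\le R^{-d}. \tag{11}$$

The region $\Sigma_{\rm CL}$ is defined as the set of energies at which the conclusion of the bootstrap multiscale analysis holds. See [GKle, §2] and [CGK2, Appendix A], to which [HK] refers. With the exponents $1/2$ and $3/2$, the definition provides $\mu>0$ and scales $R_h\uparrow\infty$, with $R_{h+1}\le R_h^{3/2}$, having the following property.

> Of any two sufficiently distant cubes of side $R_h$, at least one is regular with probability at least $1-e^{-\sqrt{R_h}}$. A cube is *regular* if its resolvent at $E$, from its middle third to its boundary, has norm at most $e^{-\mu R_h}$.

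Apply this to two independent translates of one cube. It follows that each cube is irregular with probability at most $e^{-\sqrt{R_h}/2}$. By (11), $q_{R_h}\le e^{-\sqrt{R_h}/2}$ for large $h$. Let $R(L)$ be the largest $R_h\le L^{1/2}$. Then $R(L)\ge L^{1/3}$, and (Loc) follows.

If localization is instead expressed by exponential decay of a fractional moment of the norm in (11), then (Loc) follows from Markov's inequality with $R=\lfloor L^{1/2}\rfloor$.
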